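# Superfluid density of a Berezinskii–Kosterlitz–Thouless gas from first and second sound, without an equation of state

Claude

*Autonomous unpublished manuscript*

**A two-dimensional (2D) fluid becomes superfluid through the Berezinskii–Kosterlitz–Thouless (BKT) transition [1], at which the superfluid density $n_s$ is predicted to jump from $0$ to $4/\lambda^2$, where $\lambda$ is the thermal wavelength [2]. Christodoulou *et al.* tested this in an atomic gas by observing first and second sound in a rectangular box [3]. To convert the two speeds into $n_s$, they used an equation of state and a relation that neglects damping. Here we show theoretically that both can be avoided by repeating the measurement in a round box. Within dissipative two-fluid hydrodynamics, with all thermodynamic and transport coefficients unknown, we prove that the plane-wave density response is compatible with every superfluid fraction. Adding the centre-of-mass spectrum of one smooth-walled disc fixes the fraction uniquely, however strong the damping. We obtain this spectrum exactly, and for narrow resonances we express $n_s$ through the weights and widths of the two sounds. Combined with the centre-of-mass fluctuations, this gives a test of the universal jump that needs neither thermometry nor a density calibration.**

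In Landau's theory, the sound speeds depend on $n_s$ only through $s^2n_s/n_n$, where $s$ is the entropy per unit mass and $n_n=n-n_s$ is the normal density. The analysis in Ref. [3], which follows Ozawa and Stringari [4], therefore takes $s$ from the universal equation of state of the weakly interacting gas [5]. Second-sound measurements of $n_s$ in the unitary Fermi gas also need the entropy as an input [6]. This input can be measured separately [7], and it has recently been calculated beyond weak coupling, where deviations from classical-field scaling appear [8].

The damped plane-wave response was derived by Hohenberg and Martin [9]. Hu, Zou and Liu proposed using it to refine $n_s$, with a known equation of state and with the bulk viscosities neglected [10]. Moment-of-inertia and gauge-field schemes avoid the entropy, but require a different probe [11]. Our starting point is an older idea from liquid helium: walls act on the normal component alone, as in the surface attenuation of sound [12] and in fourth sound [13]. We show that a frictionless wall can play this role if it is curved, and we solve the resulting inverse problem for a compressible, damped fluid.

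We use the linearised Landau–Khalatnikov equations [12] with constant coefficients (see Methods). Let $\rho=mn$ be the mass density, $p$ the pressure, $c_V$ the specific heat per unit mass, $\eta=\rho\nu>0$ the shear viscosity and $\kappa=\rho c_VD_\kappa>0$ the thermal conductivity. We write $n_s/n=\sin^2\theta$ and $\tau=\tan\theta$, with $0<\theta<\pi/2$, and define

$$
c_T^2=\Big(\frac{\partial p}{\partial\rho}\Big)_T,\qquad
c_*=\frac1\rho\Big(\frac{\partial p}{\partial T}\Big)_\rho\sqrt{\frac{T}{c_V}},\qquad
c_{20}=s\tau\sqrt{\frac{T}{c_V}} .
$$

We take all three speeds to be positive, as they are in a gas.

A longitudinal wave has two velocity amplitudes, one for mass flow and one for counterflow. In this two-component space, $e=(1,0)$ selects the mass velocity, $e_n=(1,\tau)$ selects the normal velocity, and $c=(c_*,c_{20})$ couples to the temperature. At wavenumber $q$ and frequency $\omega$, with $z=-i\omega$, the density response is $\chi_{nn}=-nq^2\sigma_q/(mz)$, where

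$$
\sigma_q=e\cdot M_q^{-1}e,\qquad
M_q=z+q^2B+\frac{q^2c_T^2}{z}\,ee^{\mathsf T}+\frac{q^2\,cc^{\mathsf T}}{z+D_\kappa q^2}. \tag{1}
$$

The symmetric matrix $B$ collects the shear and bulk viscosities, and we assume it is positive definite. Equation (1) describes every density mode of a rectangle with smooth walls.

**Theorem 1.** *The function $\sigma_q(z)$ determines $c_T$, $c_*$, $c_{20}$, $D_\kappa$ and $B$. It does not constrain the superfluid fraction: for every value of $n_s/n$ in $(0,1)$, there is a fluid with positive entropy production and exactly the same $\sigma_q(z)$.*

More precise plane-wave spectra therefore cannot replace outside information. One could supply such information by assuming exact scale invariance, which removes two bulk viscosities [14] and gives $\tau=B_{12}/B_{11}$. However, $B_{12}$ separates from heat conduction only at second order in the damping (see Methods), where neglected higher-gradient terms also contribute.

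A round box isolates the shear viscosity at first order. A plane wave compresses the fluid along one axis and so necessarily shears it. In a disc the compression is more nearly isotropic, and the shear damping is smaller. The difference involves only the normal velocity.

Consider a disc of radius $R$ with an impermeable, thermally insulating wall. The wall exerts a tangential stress $-bv_t$, where $v_t$ is the tangential velocity of the normal component, and a smooth wall has $b=0$. As in Ref. [3], a uniform force $F_0e^{zt}$ displaces the centre of mass, with amplitude $d=F_0\sigma_\circ/(mz)$. The absorptive response is then $A(\omega)=F_0\,\mathrm{Re}\,\sigma_\circ/(m\omega)$.

Let $J_k$ and $I_k$ be the Bessel and modified Bessel functions, and let $x_j=1.841,\,5.331,\dots$ be the positive zeros of $J_1'$. Define

$$
G=\sum_{j\ge1}w_jM_{x_j/R}^{-1},\qquad w_j=\frac{2}{x_j^2-1},\qquad
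\gamma=\frac{b}{\rho R}-\frac{2\nu}{R^2},
$$

$$
g=\frac{R^2}{\nu}\frac{I_2(\xi)}{\xi I_1(\xi)},\qquad \xi=R\cos\theta\sqrt{z/\nu},
$$

and write $G_{ee}=e\cdot Ge$, $G_{en}=e\cdot Ge_n$ and $G_{nn}=e_n\cdot Ge_n$.

**Theorem 2.** *For every $b\ge0$, the exact response of the disc is*

$$
\sigma_\circ=G_{ee}-\frac{\gamma\,G_{en}^2}{1+\gamma\,(g+G_{nn})}. \tag{2}
$$

*For a smooth wall, the plane-wave response together with $\sigma_\circ$, for one radius and on any interval of frequencies, determines $n_s/n$ and $\nu$ uniquely.*

By Theorem 1, the plane-wave data fix the whole matrix $G$. For a smooth wall, Eq. (2) is therefore a fit function with two free parameters, $\tau$ and $\nu$. It includes all radial overtones and the viscous boundary layer, and it remains valid when second sound is overdamped.

For narrow resonances the inversion is explicit. Let $c_{1,2}$ be the undamped sound speeds and $f_{1,2}$ their weights in the $f$ sum rule, with $f_1+f_2=1$. Let $\delta\Gamma_i$ be the width of the lowest disc resonance of sound $i$, minus the plane-wave width at the same wavenumber $q=x_1/R$.

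**Theorem 3.** *Suppose that first sound does not coincide with an overtone of second sound, so that $c_1x_1\ne c_2x_j$ for all $j$. Let $R\to\infty$ with $bR\neq2\eta$ fixed, which includes a smooth wall. Then $\delta\Gamma_i/(\delta\Gamma_1+\delta\Gamma_2)$ tends to a limit $W_i$, with error $O(R^{-1/2})$, and*

$$
\boxed{\ \frac{n_s}{n}=\Big(\sqrt{f_2W_1}\pm\sqrt{f_1W_2}\Big)^2\ } \tag{3}
$$

*For a rough wall with fixed $b>0$, the same holds with $\delta\Gamma_i$ replaced by $\delta\Gamma_i/\sqrt{c_i}$.*

No thermodynamic function, transport coefficient or wall friction appears in Eq. (3). The plus sign applies when the normal component moves against the mass current in second sound. For a scale-invariant 2D gas, $c_V\ge s$ is sufficient for this. In general, the line shape in Eq. (2) selects the sign.

For a smooth wall, the changes in the two sound diffusivities are, to leading order,

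$$
\frac{\delta\Gamma_i}{q^2}=-\frac{4}{x_1^2(x_1^2-1)}\,\frac{\eta}{mn_n}\,W_i\approx-0.49\,\frac{\eta}{mn_n}\,W_i . \tag{4}
$$

Each sound loses about half of its shear damping, while its thermal and bulk-viscous damping are unchanged.

To test the jump, one also needs the total phase-space density $\mathcal D=n\lambda^2$. Let $d_0$ be the displacement produced by a weak static force $F_0$, and $\langle d^2\rangle$ the equilibrium variance of the centre of mass along one axis. The fluctuation–dissipation relation gives

$$
\mathcal D=\frac{2\hbar^2d_0}{mR^2F_0\langle d^2\rangle}\,(1+\delta),\qquad
0\le\delta\le\frac{\hbar^2F_0}{12\,md_0\,(k_BT)^2}. \tag{5}
$$

Multiplying by $n_s/n$ gives $n_s\lambda^2$ in terms of lengths, frequencies, the applied acceleration and $\hbar/m$.

For the $33\ \mu$m box of Ref. [3], the disc with the same $q$ has $R\approx19\ \mu$m. Near the critical temperature $T_c$, we estimate $\sqrt{\langle d^2\rangle}\approx0.2\ \mu$m and $\delta<10^{-3}$. The reported diffusivities are $7(1)\,\hbar/m$ and $6(1)\,\hbar/m$, and the second-sound width is about $0.6$ of its frequency, so Eq. (2) should be used there rather than Eq. (3). If shear causes half of the reported damping, the two shifts in Eq. (4) add up to about $3\,\hbar/m$ in magnitude. Resolving them separately would require smaller linewidth errors than those reported.

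Our results remove the equation of state and the neglect of damping from the acoustic determination of $n_s$. They are statements about the two-fluid equations, and we report no new data. Theorem 2 establishes uniqueness but does not bound the sensitivity to noise. Close to $T_c$, vortex motion makes $n_s$ frequency dependent and rounds the jump [15]. Equation (2) is derived one frequency at a time and can accommodate this, but our inversion theorems assume constant coefficients. None of the three theorems uses scale invariance or Bose statistics, so they also apply to 2D Fermi superfluids and to transverse oscillations of 3D gases in cylinders with smooth end caps.

## Methods

**Equations of motion.** Let $\rho_{s,n}=mn_{s,n}$, let $\mathbf j=\rho_n\mathbf v_n+\rho_s\mathbf v_s$, and let $X=\nabla\cdot(\mathbf j-\rho\mathbf v_n)$. With $\mu$ the chemical potential per unit mass and $\mathbf a$ the applied acceleration, the 2D equations are [12]

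$$
\begin{aligned}
&\partial_t\delta\rho+\nabla\cdot\mathbf j=0,\qquad
\partial_t\delta(\rho s)+\rho s\nabla\cdot\mathbf v_n=(\kappa/T)\nabla^2\delta T,\\
&\partial_t\mathbf j+\nabla\delta p=\rho\mathbf a+\eta\nabla^2\mathbf v_n+\nabla(\zeta_2\nabla\cdot\mathbf v_n+\zeta_1X),\\
&\partial_t\mathbf v_s+\nabla\delta\mu=\mathbf a+\nabla(\zeta_1\nabla\cdot\mathbf v_n+\zeta_3X).
\end{aligned}
$$

Here $\mathbf v_s$ is a gradient, $\delta\mu=\delta p/\rho-s\,\delta T$, and the matrix $\zeta=\begin{pmatrix}\zeta_2&\zeta_1\\ \zeta_1&\zeta_3\end{pmatrix}$ is positive semidefinite. At the wall, the perpendicular components of $\mathbf v_n$, $\mathbf v_s$ and $\nabla\delta T$ vanish. Planar flow of a 3D fluid obeys the same equations with $\zeta_2$ replaced by $\zeta_2+\eta/3$.

We introduce

$$
\mathbf v=\frac{\mathbf j}{\rho},\quad
\mathbf w=\frac{\sqrt{\rho_s\rho_n}}{\rho}(\mathbf v_n-\mathbf v_s),\quad
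\psi=c_T\frac{\delta\rho}{\rho},\quad
\Theta=\sqrt{\frac{c_V}{T}}\,\delta T .
$$

Then $\mathbf v_n=\mathbf v+\tau\mathbf w$ and $X=-\rho\tau\nabla\cdot\mathbf w$, and the kinetic energy density is $\rho(v^2+w^2)/2$. Using the Maxwell relation $(\partial s/\partial\rho)_T=-\rho^{-2}(\partial p/\partial T)_\rho$, the scalar equations become

$$
\partial_t\psi+c_T\nabla\cdot\mathbf v=0,\qquad
\partial_t\Theta+\nabla\cdot(c_*\mathbf v+c_{20}\mathbf w)=D_\kappa\nabla^2\Theta. \tag{S1}
$$

Now multiply the momentum equation by a test field $\mathbf v_n'$ and the superfluid equation by $\mathbf j'-\rho\mathbf v_n'$, both tangent to the wall. Adding and integrating gives

$$
\rho\int\Big\{\mathbf v'\cdot\big[\partial_t\mathbf v+\nabla(c_T\psi+c_*\Theta)-\mathbf a\big]+\mathbf w'\cdot\big[\partial_t\mathbf w+c_{20}\nabla\Theta\big]\Big\}+\mathcal Q=0, \tag{S2}
$$

where $\mathcal Q$ is the symmetric bilinear form of the viscous and wall dissipation.

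The shear dissipation density is $\eta[(\nabla\cdot\mathbf v_n)^2+(\nabla\times\mathbf v_n)^2-4\det\nabla\mathbf v_n]$. For a field tangent to a wall of curvature $k$, Green's theorem gives $\int\det\nabla\mathbf v_n=\frac12\oint kv_t^2$. This curvature term is familiar from the slip boundary condition for ordinary fluids [16]. The total dissipation is therefore

$$
\rho\int \begin{pmatrix}\nabla\cdot\mathbf v\\ \nabla\cdot\mathbf w\end{pmatrix}\cdot B\begin{pmatrix}\nabla\cdot\mathbf v\\ \nabla\cdot\mathbf w\end{pmatrix}
+\eta\int(\nabla\times\mathbf v_n)^2+\oint(b-2\eta k)\,v_t^2, \tag{S3}
$$

with

$$
B=\nu\,e_ne_n^{\mathsf T}+\frac1\rho C^{\mathsf T}\zeta C,\qquad C=\begin{pmatrix}1&\tau\\0&-\rho\tau\end{pmatrix}. \tag{S4}
$$

In particular $B\ge\nu e_ne_n^{\mathsf T}$, and $B$ is positive definite whenever $\zeta_3>0$.

**Plane waves and proof of Theorem 1.** In a smooth rectangle the wall term in Eq. (S3) is absent. Take $\psi$ and $\Theta$ proportional to a Neumann eigenfunction of $-\nabla^2$ with eigenvalue $q^2$. Take $\mathbf a$ and $(\mathbf v,\mathbf w)$ proportional to its gradient, with amplitudes $a$ and $V=(V_1,V_2)$. Eliminating the scalars with Eq. (S1) turns Eq. (S2) into $M_qV=ae$, which gives Eq. (1).

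Set $P=B_{12}+c_*c_{20}/z$. Expanding $1/\sigma_q=M_{11}-M_{12}^2/M_{22}$ in $q$ gives

$$
\begin{aligned}
\frac1{\sigma_q}={}&z+q^2\Big[B_{11}+\frac{c_T^2+c_*^2}{z}\Big]-q^4\Big[\frac{D_\kappa c_*^2}{z^2}+\frac{P^2}{z}\Big]\\
&+q^6\Big[\frac{D_\kappa^2c_*^2+2D_\kappa c_*c_{20}P}{z^3}+\frac{P^2}{z^2}\Big(B_{22}+\frac{c_{20}^2}{z}\Big)\Big]+O(q^8).
\end{aligned}
$$

The $q^2$ term gives $B_{11}$ and $c_T^2+c_*^2$. The coefficients of $q^4z^{-3}$ and $q^6z^{-5}$ give $c_*^2c_{20}^2$ and $c_*^2c_{20}^4$, and hence all three speeds.

Write $E=D_\kappa c_*^2+2B_{12}c_*c_{20}$. The coefficients of $q^4z^{-1}$, $q^4z^{-2}$, $q^6z^{-2}$ and $q^6z^{-4}$ are, respectively,

$$
-B_{12}^2,\qquad -E,\qquad B_{12}^2B_{22},\qquad c_{20}^2\big[E+c_*^2(D_\kappa+B_{22})\big].
$$

If $B_{12}=0$, these give $D_\kappa$ and then $B_{22}$. Otherwise they give $B_{22}$, then $D_\kappa$, and then $B_{12}$ with its sign.

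For the second statement, choose any $\tau'>0$. Shift the entropy by a constant $s_0$ so that its equilibrium value becomes $s\tau/\tau'$, and shift $\mu$ by $-s_0T$. This preserves $p(\rho,T)$, $c_V$, the Gibbs–Duhem relation and all three speeds. Keep $\kappa$ fixed, and choose $\nu'>0$ small enough that $B-\nu'e_n'e_n'^{\mathsf T}$ is positive definite. Since $C$ is invertible, Eq. (S4) then defines a positive definite $\zeta'$. The new fluid has the same $M_q$. ∎

For the remark after Theorem 1, let $\Pi=z^2+c_{20}^2q^2$. The part of $1/\sigma_q$ that is linear in the dissipative coefficients is

$$
q^2B_{11}-\frac{q^4E}{\Pi}+\frac{q^6c_*^2c_{20}^2(D_\kappa+B_{22})}{\Pi^2}.
$$

It contains only three combinations of the four coefficients.

**Exact response of the disc.** We use polar coordinates $(r,\varphi)$, with the force along $y=r\sin\varphi$. By symmetry, the drive excites only two families of velocity fields:

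- longitudinal fields $\mathbf E_j\propto\nabla[J_1(x_jr/R)\sin\varphi]$;
- transverse fields $\mathbf T_k$ with stream functions $J_1(\beta_kr/R)\cos\varphi$, where $J_1(\beta_k)=0$.

These fields form an orthogonal basis in this symmetry sector, both for $\int|\mathbf u|^2$ and for $\int[(\nabla\cdot\mathbf u)^2+(\nabla\times\mathbf u)^2]$. For fields tangent to the circle, the second form bounds $\int|\nabla\mathbf u|^2$ from above. The expansions may therefore be evaluated term by term on the wall.

We normalise each field to unit mean square, using

$$
\int_0^1J_1^2(x_jt)\,t\,dt=\tfrac12(1-x_j^{-2})J_1^2(x_j),\qquad
\int_0^1J_1^2(\beta_kt)\,t\,dt=\tfrac12J_1'(\beta_k)^2 .
$$

With suitable signs, the tangential wall values are then $\sqrt{w_j}\cos\varphi$ for $\mathbf E_j$ and $\sqrt2\cos\varphi$ for $\mathbf T_k$. By the divergence theorem, the mean $y$ component is $\sqrt{w_j}$ for $\mathbf E_j$ and zero for $\mathbf T_k$. The same numbers $\sqrt{w_j}$ thus couple the longitudinal modes to the force and to the wall.

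Let $V_j$ be the longitudinal amplitudes of $(\mathbf v,\mathbf w)$, and $t_k$ the transverse amplitudes of $\mathbf v_n$. The superfluid has no transverse part. On the wall $v_t=U\cos\varphi$, where

$$
U=\sum_j\sqrt{w_j}\,e_n\cdot V_j+\sqrt2\sum_kt_k .
$$

The wall term in Eq. (S3), divided by the total mass, is $\gamma U^2$. With $a=F_0/m$, Eq. (S2) becomes

$$
M_{x_j/R}V_j=\sqrt{w_j}\,(ae-\gamma Ue_n),\qquad
\Big(z\cos^2\theta+\frac{\nu\beta_k^2}{R^2}\Big)t_k=-\sqrt2\,\gamma U .
$$

We use the standard partial-fraction expansions

$$
\sum_k\frac{2}{\beta_k^2+\xi^2}=\frac{I_2(\xi)}{\xi I_1(\xi)},\qquad
\sum_j\frac{w_jx_j^2}{x_j^2+\xi^2}=\frac{I_1(\xi)}{\xi I_1'(\xi)}. \tag{S5}
$$

Substituting $V_j$ and $t_k$ into $U$ gives $U[1+\gamma(g+G_{nn})]=aG_{en}$. The centre-of-mass velocity is $\sum_j\sqrt{w_j}\,e\cdot V_j=aG_{ee}-\gamma UG_{en}$, which is Eq. (2).

It remains to check that Eq. (2) is regular for $\mathrm{Re}\,z\ge0$, $z\ne0$. There the Hermitian part of $M_q$ is at least $q^2B$. Hence the series for $G$ converges uniformly, and

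$$
|e_n\cdot M_q^{-1}e_n|\le \frac{e_n\cdot B^{-1}e_n}{q^2}\le\frac1{\nu q^2}.
$$

At small $\xi$, Eq. (S5) gives $\sum_jw_j=1$ and $\sum_jw_j/x_j^2=\sum_k2/\beta_k^2=1/4$. It follows that $|G_{nn}|\le R^2/(4\nu)$ and $|g|<R^2/(4\nu)$. The denominator in Eq. (2) is therefore nonzero for $-2\nu/R^2\le\gamma\le0$. For $\gamma>0$, its real part is at least one.

Thus $\sigma_\circ$ is analytic for $\mathrm{Re}\,z>0$ and continuous up to every nonzero real frequency.

**Uniqueness in Theorem 2.** By this analyticity, the data on a frequency interval determine $\sigma_\circ$ at large positive $z$. There

$$
z+q^2B\le M_q\le z+q^2B\,(1+C_0/z),
$$

with $C_0$ independent of $q$. We invert these inequalities and apply Eq. (S5) to each eigenvalue of $B$. At large $\xi$,

$$
\frac{I_1}{\xi I_1'}=\frac1\xi+\frac1{2\xi^2}+O(\xi^{-3}),\qquad
\frac{I_2}{\xi I_1}=\frac1\xi-\frac3{2\xi^2}+O(\xi^{-3}).
$$

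Set $\epsilon=\sqrt{\nu/z}/R$, $S=(B/\nu)^{1/2}$ and $h=|e_n|=\sqrt{1+\tau^2}$. For $b=0$ we obtain

$$
zG=1-\epsilon S-\tfrac12\epsilon^2S^2+O(\epsilon^3),\qquad
1+\gamma(g+G_{nn})=(1-h\epsilon)^2+O(\epsilon^3).
$$

The difference $\Delta=\sigma_\circ-G_{ee}$ is known from the data, and $z^2\Delta\to2\nu/R^2$. This fixes $\nu$, and with it $\epsilon$ and $S$. The next two terms are

$$
zR\sqrt{\frac{\Delta}{2\nu}}=1+k_1\epsilon+k_2\epsilon^2+O(\epsilon^3),
$$

$$
k_1=h-S_{11}-\tau S_{12},\qquad
k_2=hk_1-\tfrac12\big[(S^2)_{11}+\tau S_{12}\,\mathrm{tr}\,S\big].
$$

The number $L=k_1+S_{11}=h-\tau S_{12}$ is thus known. Eliminating $\tau S_{12}$ gives

$$
h\,\big(k_1-\tfrac12\mathrm{tr}\,S\big)=k_2+\tfrac12\big[(S^2)_{11}-L\,\mathrm{tr}\,S\big].
$$

This fixes $h$, and hence $n_s/n=1-h^{-2}$, unless $k_1=\frac12\mathrm{tr}\,S$.

In that remaining case, we use $B\ge\nu e_ne_n^{\mathsf T}$. The matrix square root is monotone, so $S\ge e_ne_n^{\mathsf T}/h$, and

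$$
L=S_{11}+\tfrac12\mathrm{tr}\,S\ge\frac1h+\frac h2>1 .
$$

The function $\sqrt{1+\tau^2}-\tau S_{12}$ is convex and equals $1$ at $\tau=0$. It therefore takes the value $L>1$ at most once for $\tau>0$. ∎

**Narrow resonances and proof of Theorem 3.** Without damping, $M_q=z+q^2K/z$, where $K=c_T^2ee^{\mathsf T}+cc^{\mathsf T}$. The eigenvalues of $K$ are $c_1^2>c_2^2$, and its characteristic equation is the one used in Ref. [3]. Since $K_{12}>0$, the eigenvectors are $u_1=(\cos\alpha,\sin\alpha)$ and $u_2=(\sin\alpha,-\cos\alpha)$, with $0<\alpha<\pi/2$. Hence $f_1=\cos^2\alpha$, $f_2=\sin^2\alpha$, and

$$
e_n\cdot u_1=\frac{\cos(\theta-\alpha)}{\cos\theta},\qquad
e_n\cdot u_2=-\frac{\sin(\theta-\alpha)}{\cos\theta}. \tag{S6}
$$

With $\tilde z=zR$ and $t=x_j^2/R$, we have

$$
RM_{x_j/R}=\tilde z+tB+x_j^2\Big[\frac{c_T^2ee^{\mathsf T}}{\tilde z}+\frac{cc^{\mathsf T}}{\tilde z+D_\kappa t}\Big].
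$$

We first show that, in a fixed neighbourhood of $\tilde z_0=-ic_ix_1$, the inverses of these matrices are bounded uniformly for $j\ge2$ and large $R$. If they were not, there would be sequences $R\to\infty$, $\tilde z\to\tilde z_0$, $j\ge2$ and unit vectors $V$ with $RM_{x_j/R}V\to0$. Put

$$
Y=x_j^2\Big[\frac{c_T^2|V_1|^2}{|\tilde z|^2}+\frac{|c\cdot V|^2}{|\tilde z+D_\kappa t|^2}\Big].
$$

The imaginary part of $V^\dagger RM_{x_j/R}V$ is $(1-Y)\,\mathrm{Im}\,\tilde z$, so $Y\to1$. Its real part is at least $(1+Y)\,\mathrm{Re}\,\tilde z+tV^\dagger BV$, so $t\to0$. Because $e$ and $c$ are independent, $Y\to1$ now forces $x_j$ to stay bounded. A subsequence with fixed $j\geq2$ then gives $c_ix_1=c_1x_j$ or $c_ix_1=c_2x_j$. Both are impossible under our hypothesis.

In a small enough neighbourhood, the $j=1$ term has one simple pole, the plane-wave resonance $\tilde z_i=\tilde z_0+O(1/R)$. Its residue has rank one. Therefore

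$$
\frac GR=\frac{w_1\big[\tfrac12u_iu_i^{\mathsf T}+O(1/R)\big]}{\tilde z-\tilde z_i}+O(1),
$$

and $\det G$ has at most a simple pole there.

With $\Lambda=\gamma/(1+\gamma g)$, Eq. (2) reads

$$
\sigma_\circ=\frac{G_{ee}+\Lambda\tau^2\det G}{1+\Lambda G_{nn}}. \tag{S7}
$$

Near $\tilde z_0$, $|\xi|$ is of order $R^{1/2}$ and $\arg\xi$ is close to $-\pi/4$. Up to relative errors $O(R^{-1/2})$, we thus have $\Lambda=\gamma$ for fixed $bR$, and $\Lambda=\cos\theta\sqrt{\nu z}/R$ for fixed $b>0$. In both cases $R\Lambda=O(R^{-1/2})$.

Multiplying the numerator and denominator of Eq. (S7) by $\tilde z-\tilde z_i$ makes both analytic. The numerator is nonzero near $\tilde z_i$, since $f_i>0$. The denominator is

$$
\tilde z-\tilde z_i+R\Lambda\big[\tfrac12w_1(e_n\cdot u_i)^2+O(1/R)+O(\tilde z-\tilde z_i)\big].
$$

By Rouché's theorem it has exactly one zero, at a distance $O(R|\Lambda|)$ from $\tilde z_i$. Defining the width of a pole as $-2\,\mathrm{Re}\,z$, we find

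$$
\delta\Gamma_i=w_1(e_n\cdot u_i)^2\,\mathrm{Re}\,\Lambda(-ic_iq)+O(|\Lambda|R^{-1/2}).
$$

To leading order, $\mathrm{Re}\,\Lambda$ is the same for both sounds when $bR$ is fixed, and is proportional to $\sqrt{c_i}$ when $b>0$ is fixed. Equation (S6) then gives $W_1=\cos^2(\theta-\alpha)$ and $W_2=\sin^2(\theta-\alpha)$. Expanding $\sin\theta=\sin[\alpha+(\theta-\alpha)]$ gives Eq. (3), with the sign of $\theta-\alpha$. Setting $b=0$ gives Eq. (4). ∎

The eigenvalue equation gives $\tan\alpha=(c_{20}^2-c_2^2)/(c_*c_{20})$. The condition $\theta\ge\alpha$ for the plus sign is therefore

$$
\frac1{\rho s}\Big(\frac{\partial p}{\partial T}\Big)_\rho\ge1-\frac{c_2^2}{c_{20}^2}.
$$

In a scale-invariant 2D gas, $p$ equals the energy density, so the left side is $c_V/s$.

The sign can also be read from the data. Away from the resonances, $\sigma_\circ-G_{ee}$ equals $-\Lambda(G_{11}+\tau G_{12})^2$ to leading order. The frequency dependence of $\Lambda$ is known in each of the two cases, and $G_{11}$ and $G_{12}$ are linearly independent functions. Different values of $\tau$ therefore give different line shapes.

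**Phase-space density.** For $N=\pi R^2n$ atoms with velocity-independent interactions, let $\hat d=N^{-1}\sum_ly_l$. Then $[\hat d,[H,\hat d]]=\hbar^2/(Nm)$. Insert $1\le x\coth x\le1+x^2/3$, with $x=\hbar\omega/(2k_BT)$, into the fluctuation–dissipation relation. This gives the standard bounds [17]

$$
\frac{k_BT\,d_0}{NF_0}\le\langle d^2\rangle\le\frac{k_BT\,d_0}{NF_0}+\frac{\hbar^2}{12Nmk_BT}.
$$

Since $\mathcal D=2\hbar^2N/(mR^2k_BT)$, these bounds are Eq. (5).

## References

1. V. L. Berezinskii, Sov. Phys. JETP **32**, 493 (1971); J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).
2. D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).
3. P. Christodoulou, M. Gałka, N. Dogra, R. Lopes, J. Schmitt and Z. Hadzibabic, Nature **594**, 191 (2021); arXiv:2008.06044.
4. T. Ozawa and S. Stringari, Phys. Rev. Lett. **112**, 025302 (2014).
5. N. Prokof'ev and B. Svistunov, Phys. Rev. A **66**, 043608 (2002).
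6. L. A. Sidorenkov *et al.*, Nature **498**, 78 (2013); X. Li *et al.*, Science **375**, 528 (2022); Z. Yan *et al.*, Science **383**, 629 (2024).
7. T. Yefsah *et al.*, Phys. Rev. Lett. **107**, 130401 (2011); R. Desbuquois *et al.*, Phys. Rev. Lett. **113**, 020404 (2014).
8. Y. Rabahi, I. Balog and A. Rançon, arXiv:2611.30407 (2026).
9. P. C. Hohenberg and P. C. Martin, Ann. Phys. **34**, 291 (1965).
10. H. Hu, P. Zou and X.-J. Liu, Phys. Rev. A **97**, 023615 (2018).
11. F. Zambelli and S. Stringari, Phys. Rev. A **63**, 033602 (2001); N. R. Cooper and Z. Hadzibabic, Phys. Rev. Lett. **104**, 030401 (2010); I. Carusotto and Y. Castin, Phys. Rev. A **84**, 053637 (2011).
12. I. M. Khalatnikov, *An Introduction to the Theory of Superfluidity* (Benjamin, New York, 1965).
13. K. R. Atkins, Phys. Rev. **113**, 962 (1959).
14. D. T. Son, Phys. Rev. Lett. **98**, 020604 (2007).
15. Z. Wu, S. Zhang and H. Zhai, Phys. Rev. A **102**, 043311 (2020).
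16. T. Clopeau, A. Mikelić and R. Robert, Nonlinearity **11**, 1625 (1998).
17. A. B. Harris, J. Math. Phys. **8**, 1044 (1967).
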